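\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\func}[2]{\textsc{#1}(#2)}
\newcommand{\keyw}[1]{\textbf{#1}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rank}{\mathsf{rank}}

\title{An elementary approach to the random generation of subgroups of a free group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bassino, Nicaud and Weil showed that a subgroup of a free group whose Stallings graph has $n$ vertices can be drawn uniformly at random in average time $\O(n)$ in the RAM model and $\O(n^2\log^2 n)$ in the bit-cost model. We give a short proof of this theorem, with the optimal bit cost $\O(n\log n)$. It rests on one identity between binomial coefficients and two union bounds, and uses no generating series and no asymptotic enumeration. We also recover their estimates of the number of size $n$ subgroups, of their average rank and of the proportion that have finite index.
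\end{abstract}

\bigskip

A finitely generated subgroup of a free group is described by a finite labeled graph, its Stallings graph \cite{Stallings}. Only finitely many of these graphs have $n$ vertices, so it makes sense to draw one uniformly at random, whether to test an algorithm or to see what a typical subgroup looks like. The main result of Bassino, Nicaud and Weil \cite{BNW} is that this can be done in average time $\O(n)$ in the RAM model and $\O(n^2\log^2n)$ in the bit-cost model.

Their strategy, which we keep, is to draw one partial injection per generator and to start again if the resulting graph is disconnected or has a leaf other than its base vertex. Two things must be proved: that rejections are rare, and that partial injections can be drawn quickly.

The first point is the harder one. In \cite{BNW}, connectedness comes from Bender's theorem on divergent series, after a long verification of its hypotheses. The absence of leaves comes from a saddlepoint analysis of three generating series, followed by Chebyshev's inequality. Later work such as \cite{BMNVW} quotes the outcome, and we know of no other proof. For the second point, \cite{BNW} uses the recursive method, with integers of order $n\log n$ bits. Gouyou-Beauchamps and Nicaud \cite{GBN} then gave a generator of partial injections that needs only small integers. It uses rejection from an approximating binomial distribution, following Alonso \cite{Alonso94}; see also \cite{Alonso23}.

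Here both points are derived from the number $N_k$ of partial injections of an $n$-element set that are undefined at exactly $k$ points, and from the relation
$$k^2N_k=(n-k+1)N_{k-1}.$$
Summing this relation shows that $k$ is at most $\sqrt n$ on average, and this first moment is enough to exclude leaves. Connectedness is a union bound, for which a crude upper estimate of $\sum_kN_k$ suffices (Section~\ref{sec:enum}). Read as a transition probability, the same relation gives a generator (Section~\ref{sec:algo}). As in \cite{Alonso94,GBN}, it draws one parameter by rejection and then an object with that parameter. But its proposal is uniform, so no approximation has to be justified: the cost of a round and its probability of success involve the same sum, which cancels.

The tools are classical. Summing over invariant subsets is the usual way of showing that random permutations act transitively \cite{Dixon69,Babai}. Abandoning a trial as soon as it fails is known as anticipated rejection \cite{BPS}. Extracting moments from the ratio of consecutive probabilities is standard in Stein's method; see \cite{DeSalvo} for the Bessel distribution, which appears in Section~\ref{sec:number}. Our contribution is the short proof that they give together.

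The proof of the main theorem ends with Section~\ref{sec:algo}. Sections~\ref{sec:stats} and~\ref{sec:fi}, on which it does not depend, recover the estimates of \cite{BNW} on the number, rank and index of size $n$ subgroups.

\medskip

We write $[n]=\{1,\ldots,n\}$. The rank $r\ge2$ of the free group is fixed, and the constants implied by $\O$ may depend on it.

\section{Definitions and strategy}

\subsection{Subgroups as graphs}

Let $F$ be the free group on a set $A$ of $r$ letters. An \textit{$A$-graph} $\Gamma$ consists of a finite set $V$ and of a partial injection $f_a$ from $V$ to $V$ for each $a\in A$. It has an $a$-labeled edge from $v$ to $f_a(v)$ whenever $f_a(v)$ is defined. Connectedness and degrees refer to the underlying undirected graph, a loop counting twice, and a \textit{leaf} is a vertex of degree at most 1. A pair $(\Gamma,v)$ is \textit{admissible} if $\Gamma$ is connected and no vertex other than $v$ is a leaf.

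We use the following classical facts \cite{Stallings,KM}. The finitely generated subgroups of $F$ are in bijection with the isomorphism classes of admissible pairs. If $H$ corresponds to a graph with $n$ vertices and $m$ edges, then $\rank(H)=m-n+1$, and $H$ has finite index if and only if every $f_a$ is a permutation. The integer $n$ is called the \textit{size} of $H$.

Randomness is supplied by a function $\func{Uniform}{N}$, which returns a uniform element of $[N]$. The cost models are those of \cite{BNW}. In the RAM model, each elementary operation, including a call to \textsc{Uniform}, has unit cost. In the bit-cost model, reading, writing, adding or comparing $\ell$-bit integers costs $\O(\ell)$. There $\func{Uniform}{N}$ costs $\O(\log N)$ on average: draw $\lceil\log_2N\rceil$ fair bits until they encode an integer less than $N$, and add 1.

\begin{theorem}\label{thm:main}
There is an algorithm which, on input $n\ge1$, returns the graph of a size $n$ subgroup of $F$, with exactly the uniform distribution. Its average complexity, precomputation included, is $\O(n)$ in the RAM model and $\O(n\log n)$ in the bit-cost model. It handles only integers of $\O(\log n)$ bits.
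\end{theorem}

\subsection{Labeling and rejection}

An $A$-graph is \textit{labeled} if its vertex set is $[n]$, and we then call it admissible if $(\Gamma,1)$ is. The next lemma is from \cite{BNW}.

\begin{lemma}\label{lem:label}
Every size $n$ subgroup is represented by exactly $(n-1)!$ admissible labeled $A$-graphs.
\end{lemma}

\begin{proof}
Let $(\Gamma,v)$ represent the subgroup. The labeled graphs in question come from the $(n-1)!$ bijections $V\to[n]$ that send $v$ to 1. Two bijections giving the same labeled graph differ by an automorphism of $\Gamma$ fixing $v$. Since the $f_a$ are partial injections, an automorphism that fixes a vertex fixes its neighbors. By connectedness it is the identity.
\end{proof}

It is therefore enough to draw a uniform admissible labeled $A$-graph. We will use rejection twice, in the following standard form \cite{Devroye}.

\begin{lemma}\label{lem:reject}
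Suppose that a trial has average cost $c$ and succeeds with probability $s>0$, and repeat it independently until it succeeds. The final result is distributed as that of one trial conditioned on success, and the average total cost is $c/s$.
\end{lemma}

\begin{proof}
The $t$-th trial is run with probability $(1-s)^{t-1}$, and this event depends only on the earlier trials. Sum over $t\ge1$.
\end{proof}

\section{Random $A$-graphs}\label{sec:enum}

In this section $\Gamma$ is a uniform labeled $A$-graph on $[n]$. In other words, the $f_a$ are independent uniform partial injections on $[n]$.

\subsection{The defect of a partial injection}

The \textit{defect} of a partial injection on $[n]$ is the number of points outside its domain. Given permutations $\sigma,\tau$ of $[n]$ and $0\le k\le n$, the rule
\begin{equation}\label{eq:build}
f(\sigma(i))=\tau(i)\qquad(k<i\le n)
\end{equation}
defines a partial injection of defect $k$. Each one is obtained from exactly $k!^2(n-k)!$ pairs $(\sigma,\tau)$: we choose an order on the domain, on its complement, and on the complement of the image. So there are $N_k=\frac{n!}{k!}\binom nk$ partial injections of defect $k$, and
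\begin{equation}\label{eq:ratio}
k^2N_k=(n-k+1)N_{k-1}\qquad(1\le k\le n).
\end{equation}
Let $I_n=\sum_kN_k$ be the number of partial injections on $[n]$, and let $u_n=I_n/n!$. Then
\begin{equation}\label{eq:u}
u_n=\sum_{k\ge0}\frac1{k!}\binom nk\ \le\ \sum_{k\ge0}\frac{n^k}{k!^2}\ \le\ \Bigl(\sum_{k\ge0}\frac{n^{k/2}}{k!}\Bigr)^2=e^{2\sqrt n},
\end{equation}
and the first expression shows that $u_n$ increases with $n$.

Let $K$ be the defect of a uniform partial injection $f$ on $[n]$. Summing \eqref{eq:ratio} over $k$ and dividing by $I_n$ gives
\begin{equation}\label{eq:moment}
\E(K^2)=n-\E(K),\qquad\text{hence}\qquad\E(K)\le\sqrt{\E(K^2)}\le\sqrt n.
\end{equation}

\begin{lemma}\label{lem:vertex}
Let $v\in[n]$. The events ``$v$ is not in the domain of $f$'' and ``$v$ is not in the image of $f$'' each have probability at most $n^{-1/2}$. Their intersection has probability
$$\frac{I_{n-1}}{I_n}=\frac1n\Bigl(1-\frac{\E(K)}n\Bigr).$$
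\end{lemma}

\begin{proof}
By \eqref{eq:build}, given $K=k$, the complements of the domain and of the image are independent uniform $k$-subsets of $[n]$. So each event has probability $\E(K)/n$, and their intersection has probability $\E(K^2)/n^2$. Now apply \eqref{eq:moment}. The intersection consists of the $I_{n-1}$ partial injections on $[n]\setminus\{v\}$.
\end{proof}

\subsection{Connectedness}

\begin{theorem}\label{thm:connected}
The graph $\Gamma$ is connected with probability
$$1-\frac{2^r}{n^{r-1}}+\O\bigl(n^{1/2-r}\bigr).$$
\end{theorem}

\begin{proof}
Let $n\ge4$. Call a set of vertices \textit{closed} if no edge joins it to its complement, and let $Z_j$ be the number of closed sets of size $j$. A partial injection with no edge between a given $j$-set and its complement is just a pair of partial injections, one on each side. Since $u_{n-j}\le u_n$, \eqref{eq:u} gives
$$\E(Z_j)=\binom nj\Bigl(\frac{I_jI_{n-j}}{I_n}\Bigr)^r
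=\binom nj^{1-r}\Bigl(\frac{u_ju_{n-j}}{u_n}\Bigr)^r
\le\binom nj^{1-r}e^{2r\sqrt j}.$$
For $2\le j\le n/2$ we have $\binom nj\ge(n/j)^j\ge(n/j)^2\,2^{j-2}$. Therefore
\begin{equation}\label{eq:tail}
\sum_{2\le j\le n/2}\E(Z_j)\ \le\ n^{2-2r}\sum_{j\ge2}\bigl(j^2\,2^{2-j}\bigr)^{r-1}e^{2r\sqrt j}\ =\ \O(n^{2-2r}),
\end{equation}
because the last series converges and does not depend on $n$.

A disconnected graph has a non-empty closed set of size at most $n/2$. Moreover, two closed singletons form a closed pair, so $Z_1-Z_2\le Z_1-\binom{Z_1}2\le1$, while $Z_1=0$ if $\Gamma$ is connected. Thus
$$Z_1-Z_2\ \le\ \mathbf 1_{\{\Gamma\text{ is disconnected}\}}\ \le\ Z_1+\sum_{2\le j\le n/2}Z_j,$$
and $\Gamma$ is disconnected with probability $\E(Z_1)+\O(n^{2-2r})$. Finally $I_1=2$, so Lemma~\ref{lem:vertex} and \eqref{eq:moment} give
$$\E(Z_1)=n\Bigl(\frac{2I_{n-1}}{I_n}\Bigr)^r=\frac{2^r}{n^{r-1}}\bigl(1+\O(n^{-1/2})\bigr).\qedhere$$
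\end{proof}

\subsection{Leaves}

\begin{theorem}\label{thm:leaves}
The graph $\Gamma$ has a leaf with probability at most $2r\,n^{3/2-r}$.
\end{theorem}

\begin{proof}
If $v$ is a leaf, then it lies outside at least $2r-1$ of the $2r$ domains and images of the $f_a$. Any choice of $2r-1$ of these sets comprises both sets for $r-1$ letters and one set for the remaining letter. By Lemma~\ref{lem:vertex} and independence, $v$ avoids them all with probability at most $n^{-(r-1)}n^{-1/2}$. There are $2r$ such choices and $n$ vertices.
\end{proof}

\begin{corollary}\label{cor:admissible}
The probability $\alpha_n$ that $\Gamma$ is admissible is $1-\O(n^{3/2-r})$. Moreover $\inf_{n\ge1}\alpha_n>0$.
\end{corollary}

\begin{proof}
The estimate follows from Theorems~\ref{thm:connected} and~\ref{thm:leaves}, and it shows that $\alpha_n\to1$. Each $\alpha_n$ is positive, since $\Gamma$ is admissible whenever some $f_a$ is an $n$-cycle.
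\end{proof}

\section{The algorithm}\label{sec:algo}

\subsection{Drawing a partial injection}

In view of \eqref{eq:build}, the only issue is to draw the defect. Let $m$ be the largest element of $[n]$ such that $m^2\le n-m+1$. By \eqref{eq:ratio},
$$N_0\le\cdots\le N_m>\cdots>N_n.$$
The procedure below picks a target $k$ uniformly and walks from $m$ towards it. A step from $j$ to $j'$ succeeds with probability $N_{j'}/N_j$, and the round is abandoned at the first failure.

{\small\begin{tabbing}
\quad \= \qquad \= \qquad \= \kill
$\func{RandomDefect}{n}$\\
\> \keyw{repeat}\\
\> \> $k=\func{Uniform}{n+1}-1$, \ $j=m$\\
\> \> \keyw{while} $j<k$ \keyw{and} $\func{Uniform}{(j+1)^2}\le n-j$ \keyw{do} $j=j+1$\\
\> \> \keyw{while} $j>k$ \keyw{and} $\func{Uniform}{n-j+1}\le j^2$ \keyw{do} $j=j-1$\\
\> \keyw{until} $j=k$\\
\> \keyw{return} $k$
\end{tabbing}}

\begin{proposition}\label{prop:defect}
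$\func{RandomDefect}{n}$ returns $k$ with probability $N_k/I_n$, and performs $\O(n)$ operations on average.
\end{proposition}

\begin{proof}
Consider one round with target $k$. The step probabilities telescope: the variable $j$ takes the value $i$ with probability $N_i/N_m$ if $i$ lies between $m$ and $k$ (inclusive), and never otherwise. So a round returns $k$ with probability $N_k/((n+1)N_m)$, and it succeeds with probability
$$s=\frac{I_n}{(n+1)N_m}.$$
The average number of values taken by $j$ in a round is at most
$$\sum_{i=0}^n\frac{N_i}{N_m}=\frac{I_n}{N_m}=(n+1)s.$$
By Lemma~\ref{lem:reject}, the output has the stated law, and the average number of values taken over all rounds is at most $n+1$. Each of them accounts for $\O(1)$ operations.
\end{proof}

\subsection{Drawing an admissible graph}

A uniform permutation of $[n]$ is obtained in $\O(n)$ operations by the usual shuffle \cite{Devroye}: start from the identity and, for $i=2,\ldots,n$, exchange the entries in positions $i$ and $\func{Uniform}{i}$. The full algorithm is the following.

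{\small\begin{tabbing}
\quad \= \qquad \= \qquad \= \kill
$\func{RandomSubgroup}{n}$\\
\> \keyw{repeat}\\
\> \> \keyw{for each} $a\in A$\\
\> \> \> $k=\func{RandomDefect}{n}$\\
\> \> \> draw independent uniform permutations $\sigma,\tau$ of $[n]$\\
\> \> \> let $f_a$ be the map $\sigma(i)\mapsto\tau(i)$, $k<i\le n$\\
\> \keyw{until} the graph $\Gamma=(f_a)_{a\in A}$ is admissible\\
\> \keyw{return} $(\Gamma,1)$
\end{tabbing}}

\subsection{Correctness and complexity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:defect} and \eqref{eq:build}, the $f_a$ drawn in one round are independent uniform partial injections. By Lemma~\ref{lem:reject}, the output is a uniform admissible labeled $A$-graph. By Lemma~\ref{lem:label}, the subgroup it represents is uniform among those of size $n$.

We precompute the squares $1^2,\ldots,n^2$, using $(j+1)^2=j^2+j+j+1$, and we find $m$ by scanning them. This takes $\O(n)$ operations. One round takes $\O(n)$ operations on average, since admissibility is tested by computing the degrees and running a depth-first search. The average number of rounds is $1/\alpha_n$, which is bounded, and even tends to 1, by Corollary~\ref{cor:admissible}. Lemma~\ref{lem:reject} gives the bound $\O(n)$ in the RAM model.

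Every operation is an addition, a subtraction, a comparison, a memory access or a call to \textsc{Uniform}, on integers of $\O(\log n)$ bits. Its average bit cost, given the past, is $\O(\log n)$. This gives the bound $\O(n\log n)$.
\end{proof}

\begin{remark}
The bit cost is optimal up to a constant factor. By Lemma~\ref{lem:label}, the number of size $n$ subgroups is
\begin{equation}\label{eq:S}
S_{n,r}=\frac{\alpha_nI_n^r}{(n-1)!}\ \ge\ \alpha_n\,n!^{r-1}.
\end{equation}
A run of a uniform generator that reads $t$ fair bits has probability $2^{-t}\le1/S_{n,r}$. Hence $t\ge\log_2S_{n,r}=\Omega(n\log n)$.
\end{remark}

\begin{remark}
For the bounds originally stated in \cite{BNW}, even Proposition~\ref{prop:defect} can be omitted. Compute $N_0=n!,N_1,\ldots,N_n$ by \eqref{eq:ratio}, and return the least $k$ such that $N_0+\cdots+N_k$ is at least one draw of $\func{Uniform}{I_n}$. This takes $\O(n)$ operations on integers of $\O(n\log n)$ bits. All multipliers and divisors have $\O(\log n)$ bits, so schoolbook arithmetic gives a bit cost of $\O(n^2\log^2n)$.
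\end{remark}

\section{On the rank and the number of size $n$ subgroups}\label{sec:stats}

Both estimates in this section use the identity
\begin{equation}\label{eq:cubic}
(x-\sqrt n)^2(x+\sqrt n)=x^3-nx-\sqrt n\,(x^2-n).
\end{equation}

\subsection{The rank}

\begin{lemma}\label{lem:variance}
We have $\E\bigl((K-\sqrt n)^2\bigr)\le\sqrt n$ and $\sqrt n-1\le\E(K)\le\sqrt n$.
\end{lemma}

\begin{proof}
Multiplying \eqref{eq:ratio} by $k-1$ and summing gives $\E(K^2(K-1))=\E((n-K)K)$, that is, $\E(K^3)=n\E(K)$. By \eqref{eq:cubic} and \eqref{eq:moment}, the variable $(K-\sqrt n)^2(K+\sqrt n)$ then has mean $\sqrt n\,\E(K)$. As $K+\sqrt n\ge\sqrt n$, we get
$$\E\bigl((K-\sqrt n)^2\bigr)\le\E(K)\le\sqrt n.$$
By \eqref{eq:moment}, the left-hand side equals $2\sqrt n(\sqrt n-\E(K))-\E(K)$. Hence $2\sqrt n(\sqrt n-\E(K))\le2\E(K)\le2\sqrt n$.
\end{proof}

In \cite{BNW}, the average rank is given as $(r-1)n-r\sqrt n+1$. This is an asymptotic estimate, obtained there with an error term and a standard deviation that are both $o(\sqrt n)$. Lemma~\ref{lem:variance} improves both.

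\begin{corollary}
The rank of a uniform size $n$ subgroup has mean $(r-1)n-r\sqrt n+\O(1)$ and standard deviation $\O(n^{1/4})$. For fixed $k$, it is at most $k$ with probability $\O(n^{-3/2})$.
\end{corollary}

\begin{proof}
Let $Y$ be the sum of the defects of the $f_a$ in a uniform labeled $A$-graph, and let $\mathcal A$ be the event that this graph is admissible. The rank is distributed as $(r-1)n+1-Y$ conditioned on $\mathcal A$. Without conditioning, $Y$ has mean $\mu=r\sqrt n+\O(1)$ and variance at most $r\sqrt n$. So the conditional variance is at most $\E((Y-\mu)^2)/\alpha_n=\O(\sqrt n)$. By the Cauchy--Schwarz inequality and Corollary~\ref{cor:admissible},
$$\bigl|\E(Y\mid\mathcal A)-\mu\bigr|=\frac{\bigl|\E\bigl((Y-\mu)\mathbf 1_{\mathcal A^c}\bigr)\bigr|}{\alpha_n}\le\frac{\bigl(r\sqrt n\,(1-\alpha_n)\bigr)^{1/2}}{\alpha_n}=\O(1).$$
The last assertion follows from Chebyshev's inequality.
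\end{proof}

\subsection{The number of subgroups}\label{sec:number}

The number $u_n$ is the value at $-1$ of the $n$-th Laguerre polynomial, so the first estimate below is a case of Perron's formula \cite[Section 8.22]{Szego}. We include a direct proof.

\begin{proposition}\label{prop:count}
As $n\to\infty$,
$$u_n\sim\frac{e^{2\sqrt n}}{2\sqrt{\pi e}\;n^{1/4}}
\quad\text{and}\quad
S_{n,r}\sim\frac{(2e)^{-r/2}}{\sqrt{2\pi}}\,e^{-(r-1)n+2r\sqrt n}\,n^{(r-1)n+\frac{r+2}4}.$$
\end{proposition}

\begin{proof}
Let $B_n=\sum_{k\ge0}n^k/k!^2$. Parseval's identity for $t\mapsto\exp(\sqrt n\,e^{it})$ gives
$$B_n=\frac1{2\pi}\int_{-\pi}^{\pi}e^{2\sqrt n\cos t}\,dt\sim\frac{e^{2\sqrt n}}{2\pi\,n^{1/4}}\int_{-\infty}^{\infty}e^{-x^2}dx=\frac{e^{2\sqrt n}}{2\sqrt\pi\,n^{1/4}}.$$
Here we set $t=xn^{-1/4}$ and used dominated convergence, with $1-\cos t\ge2t^2/\pi^2$.

Let $L$ take the value $k\ge0$ with probability $n^k/(k!^2B_n)$, and let $g_n(k)=\prod_{i=0}^{k-1}(1-i/n)$. Then $0\le g_n\le1$ and $u_n=B_n\,\E(g_n(L))$. From $k^2\P(L=k)=n\P(L=k-1)$ we get $\E(L^2)=n$ and $\E(L^3)=n\E(L)+n$. By \eqref{eq:cubic}, the variable $(L-\sqrt n)^2(L+\sqrt n)$ has mean $n$. Hence $\E((L-\sqrt n)^2)\le\sqrt n$, and $L/\sqrt n\to1$ in probability.

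Uniformly for $k\le2\sqrt n$, we have $\log g_n(k)=-k^2/(2n)+\O(n^{-1/2})$. So the bounded variable $g_n(L)$ tends to $e^{-1/2}$ in probability, and therefore in mean. This proves the first estimate. By \eqref{eq:S}, $S_{n,r}\sim n\,n!^{r-1}u_n^r$, and Stirling's formula gives the second.
\end{proof}

\section{Subgroups of finite index}\label{sec:fi}

Subgroups of finite index correspond to the connected graphs in which every $f_a$ is a permutation; such graphs have no leaf. The proof of Theorem~\ref{thm:connected} applies to $r$ independent uniform permutations, with $j!$ in place of $I_j$. Now $\E(Z_j)=\binom nj^{1-r}$, so the graph is connected with probability $1-n^{1-r}+\O(n^{2-2r})$, a result of Dixon \cite{Dixon05}. This probability is positive for every $n$.

It follows that \textsc{RandomSubgroup}, run with $k=0$ throughout, draws a uniform subgroup of index $n$ within the bounds of Theorem~\ref{thm:main}. We also get the frequency of these subgroups.

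\begin{proposition}
The proportion of size $n$ subgroups that have finite index is equivalent to $(4\pi e)^{r/2}\,n^{r/4}\,e^{-2r\sqrt n}$.
\end{proposition}

\begin{proof}
There are $I_n^r(1+o(1))$ admissible labeled $A$-graphs of size $n$, and $n!^r(1+o(1))$ of them consist of permutations. By Lemma~\ref{lem:label}, the proportion is equivalent to $u_n^{-r}$, which is given by Proposition~\ref{prop:count}.
\end{proof}

\section{A remaining question}

Two questions close \cite{BNW}. The comparison with subgroups generated by random words was taken up in \cite{BMNVW}. The other question asks for an efficient generator of size $n$ subgroups of a fixed rank, and our argument does not answer it. Fixing the rank amounts to fixing the sum of the defects, but that sum is then of order $n$, and the union bound of Theorem~\ref{thm:leaves} no longer excludes leaves.

\end{document}
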